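\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\Zi}{\ZZ/\ell^\infty}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\IBr}{\operatorname{IBr}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\AGL}{\operatorname{AGL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\CSp}{\operatorname{CSp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gen}[1]{\langle #1\rangle}
\let\vhi=\varphi
\let\om=\omega
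\let\Om=\Omega

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Weights for $\ell$-local compact groups]{The weight conjecture for connected\\ $\ell$-local compact groups and odd primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Semeraro conjectured that an $\ell$-local compact group whose abelian subgroups are all fused into the maximal torus has at most as many weights as its Weyl group has irreducible characters. We prove this for all odd primes $\ell$, and show that equality holds. For $\ell\ge7$ it is enough that every element is fused into the maximal torus. The proof rests on a Jordan decomposition for weights, indexed by the $\ell$-elements of the Weyl group, and uses the recently proved blockwise Alperin weight conjecture for finite groups.
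\end{abstract}


\maketitle

\section{Introduction}

Let $\ell$ be a prime and $\cF$ an \emph{$\ell$-local compact group}, that is, a saturated fusion system over a discrete $\ell$-toral group $S$ \cite{BLO07}. A \emph{weight of $\cF$} is a pair $(P,\chi)$, with $P\le S$ an $\cF$-centric subgroup and $\chi\in\Irr(\Out_\cF(P))$ of $\ell$-defect zero. The weights form finitely many $\cF$-conjugacy classes, whose number we denote by $\bw(\cF)$. Let $T$ be the maximal torus of $S$ and $W=\Aut_\cF(T)$ the Weyl group. We call $\cF$ \emph{connected} if every element of $S$ is $\cF$-conjugate into $T$, and \emph{strongly connected} if this holds for every abelian subgroup of $S$. In 2022, guided by Alperin's weight conjecture \cite{Al87}, Semeraro \cite[Conj.~1.1]{Se22} proposed that
$$\bw(\cF)\le|\Irr(W)|.$$
His hypothesis requires $T$ to be the only maximal abelian subgroup of $S$ up to $\cF$-conjugacy, which is strong connectedness. He also applies it to systems that are merely connected, such as that of $\PGL_\ell$, so we consider both readings.

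Semeraro proved equality when $\cF$ is simple and $|W|_\ell=\ell$. Kessar--Malle--Semeraro \cite{KMS23} proved it for compact connected Lie groups at good primes, and showed that the inequality is strict for $\Sp(2)$ at the prime~$2$; see also \cite{KMS20} for related finite fusion systems. These results start from explicit lists of the centric radical subgroups. To our knowledge no such list is available in general, and $W$ need not even be a reflection group \cite{OR20}. We obtain the following.

\begin{mainthm}\label{thm:main}
 Let $\cF$ be a connected $\ell$-local compact group with Weyl group $W$. Assume that $\ell\ge7$, or that $\ell$ is odd and $\cF$ is strongly connected. Then $\bw(\cF)=|\Irr(W)|$.
\end{mainthm}

Both hypotheses imply that $\ell$ is \emph{good} for $\cF$, a condition on the action of $W$ on $T$ given in Definition~\ref{def:good}. Semeraro suggested looking for such a notion. Theorem~\ref{thm:main} is then a consequence of the next result, in which $P^\circ$ denotes the maximal torus of $P$.

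\begin{mainthm}\label{thm:jordan}
 Let $\cF$ be connected and let $\ell$ be odd and good for $\cF$. For every weight $(P,\chi)$ of $\cF$ there is an $\ell$-element $u\in W$, unique up to conjugacy, with $P^\circ=C_T(u)^\circ$. The number of classes of weights attached to the class of $u$ is $|\IBr(C_W(u))|$.
\end{mainthm}

We do not treat $\ell=2$, nor the primes $3$ and $5$ when they are not good. We use the blockwise Alperin weight conjecture for finite groups, proved in the preprint \cite{OAI26}; it enters only through Lemma~\ref{lem:cliff}.

Our plan resembles that of Feng--Malle \cite{FM20}. For finite symplectic groups they establish a Jordan decomposition for weights, which moves the count into centralisers, and they compare the remaining weights with conjugacy classes of unipotent elements. Here we pass to centralisers of tori and compare the remaining weights with classes of $\ell$-elements of $W$. The new difficulty is that there is no ambient group. We replace it by a theory of roots for $\cF$, from which we recover the subgroups of symplectic type familiar from Alperin--Fong \cite{AF90} and Oliver \cite{Ol94}. Sorting weights by a torus also underlies the generic weights of Feng--Malle--Zhang \cite{FMZ25}. Lemma~\ref{lem:rank1} is a relative form of a configuration studied by Oliver--Ruiz \cite{OR20}, and the maximality argument in Proposition~\ref{prop:dec} is in the spirit of \cite{Ol24}.
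\medskip

In \S\ref{sec:pre} we fix notation and define roots and good primes. A criterion for a subgroup to be fused into $T$ is proved in \S\ref{sec:toral} and applied in \S\ref{sec:weyl} to the centralisers of tori in $W$. In \S\ref{sec:basic} we find a canonical normal subgroup in every centric radical subgroup and compute its automorphism group. The weights are counted in \S\ref{sec:count}.

\section{Preliminaries}\label{sec:pre}

\subsection{General notation}
Throughout, $\ell$ is odd, $\zeta$ is a primitive $\ell$th root of unity over $\QQ_\ell$, and $r$ is a primitive root modulo $\ell$. Fixed points are indicated by a superscript. For a finite set $\Om$ we let $T(\Om)$ be the group of functions $\Om\to\Zi$ modulo the constant ones. Our reference for blocks is \cite{Na98}. A weight of a finite group $X$ is a pair $(R,\chi)$ with $R$ an $\ell$-subgroup and $\chi\in\Irr(N_X(R)/R)$ of defect zero. It belongs to the block induced from that of $\chi$.

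\begin{thm}[\cite{OAI26}]\label{thm:awc}
 Every $\ell$-block $B$ of a finite group has exactly $|\IBr(B)|$ conjugacy classes of weights.
\end{thm}

The following is a special case of the Clifford theory of weights, cf.\ \cite{NT11}.

\begin{lem}\label{lem:cliff}
 Let $G\unlhd X$ be finite groups. Assume that $G$ has a unique irreducible character $\theta$ of defect zero and that $\theta$ extends to $X$. Then $X$ has exactly $|\IBr(X/G)|$ classes of weights $(R,\chi)$ with $R\cap G=1$.
\end{lem}

\begin{proof}
Let $f$ be the block idempotent of $\theta$. The defect groups of a block of $X$ covering $f$ meet $G$ trivially, hence so do its weight subgroups.

Conversely, let $(R,\chi)$ be a weight with $R\cap G=1$. Then $N_{RG}(R)=R\times C_G(R)$ is normal in $N_X(R)$, so the block $b$ of $\chi$ covers a block $e$ of $N_{RG}(R)$ with defect group $R$. By Brauer's first main theorem $e^{RG}$ has defect group $R$. It therefore covers a block of $G$ of defect zero, which must be $f$. Thus $\Br_R(f)e=e$, whence $\Br_R(f)b=b$ and $b^X$ covers $f$.

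By Theorem~\ref{thm:awc}, the number in question is that of the irreducible Brauer characters of $X$ over $\theta$. This is $|\IBr(X/G)|$ by \cite[Cor.~8.20]{Na98}.
\end{proof}

\subsection{Connected fusion systems}
From now on $\cF$ is connected. A subgroup is \emph{toral} if it is $\cF$-conjugate into $T$. We use the following standard facts, see \cite[\S\S1--3]{BLO07} and \cite[\S2]{BLO14}.
\begin{enumerate}[\rm(F1)]
 \item If $P^*$ is a fully normalised conjugate of $P$, then some $\vhi\in\Hom_\cF(N_S(P),S)$ maps $P$ to $P^*$.
 \item If $Q$ is centric and $Q\le P\le N_S(Q)$, then $\alpha\in\Aut_\cF(Q)$ extends to an element of $\Aut_\cF(P)$ if and only if it normalises $\Aut_P(Q)$. The extension is unique up to conjugation by $Z(Q)$.
 \item Normaliser subsystems of fully normalised subgroups, and centraliser subsystems of fully centralised subgroups, are saturated. Every morphism of a saturated system is a composite of restrictions of automorphisms of centric radical subgroups.
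 \item A proper subgroup of a discrete $\ell$-toral group is properly contained in its normaliser. The elements of $\Aut_\cF(P)$ acting trivially on the factors of an $\Aut_\cF(P)$-invariant normal series of $P$ form a normal $\ell$-subgroup.
\end{enumerate}
Every subtorus of $S$ lies in $T$. By the extension axiom, a morphism from a subgroup of $T$ onto a fully centralised subgroup extends to $T$, and then maps $T$ onto itself. Hence morphisms between subgroups of $T$ are restrictions of elements of $W$, and for toral $P$ the subgroup $P^*$ in (F1) lies in $T$. We then say that $\vhi$ \emph{moves $P$ into $T$}; any subgroup normalising $P$ can be moved along with it. In particular, the product of a toral subgroup with a torus centralising it is toral, and $C_S(T)=T$.

Let $N$ be the automorphism group of $T$ in the centric linking system of $\cF$, which exists by \cite{LL15}. It contains $S$, it satisfies $N/T=W$, and the $\cF$-morphisms between subgroups containing $T$ are exactly those induced by conjugation in $N$. Images in $W$ are denoted by a bar; $\bar S$ is a Sylow $\ell$-subgroup of $W$. Every $\ell$-subgroup of $N$ is $N$-conjugate to a subgroup of $S$, unique up to $\cF$-conjugacy. So we may apply our terminology to $\ell$-subgroups of $N$, and compose morphisms with conjugations in $N$. A subgroup $A\le T$ is fully centralised if and only if $C_{\bar S}(A)$ is a Sylow $\ell$-subgroup of $C_W(A)$.

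\subsection{Roots and good primes}
The group $W$ acts faithfully on the $\QQ_\ell$-space $V=\QQ_\ell\otimes\Hom(\Zi,T)$, and subtori $U\le T$ correspond to subspaces $V_U\le V$. A \emph{root} is an element $x\in W$ of order $\ell$ whose \emph{support} $V_x:=[V,x]$ has dimension $\ell-1$. We put $U_x=(T^x)^\circ$. Finite $\ell$-subgroups of $\GL(V_x)$ have order at most $\ell$. So an element that stabilises $V_x$ and generates an $\ell$-group with $x$ acts on $V_x$ as a power of $x$.

Two roots are \emph{orthogonal} if each centralises the support of the other. A \emph{decomposition} of $y\in W$ is an expression of $y$ as a product of pairwise orthogonal roots.

\begin{lem}\label{lem:roots}
 Two roots that generate an $\ell$-group are orthogonal or generate the same subgroup.
\end{lem}

\begin{proof}
Consider the irreducible constituents of this $\ell$-group on $V\otimes\overline\QQ_\ell$. They are monomial, and each non-trivial one has at least $\ell-1$ Galois conjugates. So a root acts on each of them trivially or as a pseudo-reflection. As $\ell>2$, it is diagonal in a monomial basis. Thus the two roots commute. Their supports are irreducible, hence equal or centralised by the other root, and the claim follows.
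\end{proof}

\begin{defn}\label{def:good}
 The prime $\ell$ is \emph{good for $\cF$} if, for each $y\in W$ of order $\ell$, the roots in $C_W(y)$ with support in $[V,y]$ commute with one another.
\end{defn}

\begin{lem}\label{lem:good}
 \begin{enumerate}[\rm(a)]
  \item If $\ell$ is good, then an element of order $\ell$ has at most one decomposition, up to the order of the factors.
  \item Every prime $\ell\ge7$ is good.
 \end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from Lemma~\ref{lem:roots}, since each factor of $y$ agrees with $y$ on its support. For (b), two roots as in Definition~\ref{def:good} generate a group that acts faithfully on the $\zeta$-eigenspace of $y$, and both act there as pseudo-reflections of order $\ell$. If they did not commute, we would obtain a non-cyclic finite subgroup of $\PGL_2(\overline\QQ_\ell)$ generated by two elements of order $\ell\ge7$. There is none.
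\end{proof}

\section{Toral subgroups}\label{sec:toral}

\subsection{The case of a single root}

\begin{lem}\label{lem:rank1}
 Let $x$ be a root. There is a subgroup $U_x\le Z_x\le T^x$ such that, for any preimage $e\in N$ of $x$ and any $A\le T$, the group $\gen{A,e}$ is toral if and only if $A\le Z_x$. Put $T'/Z_x=(T/Z_x)^x$ and $E=\gen{T',e}$, and let $K=C_{\Aut_\cF(E)}(Z_x)$.
 \begin{enumerate}[\rm(a)]
  \item The group $E$ is centric and $E/Z_x\cong\FF_\ell^2$. The group $K/\Inn(E)$ acts faithfully on $E/Z_x$ and contains $\SL_2(\ell)$.
  \item The elements of $N_W(\gen x)\cap C_W(Z_x)$ that act by mutually inverse scalars on $\gen x$ and on $T'/Z_x$ form a group $H_x\cong\AGL_1(\ell)$, and $T/Z_x\cong T(\FF_\ell)$ as $H_x$-modules.
 \end{enumerate}
\end{lem}

\begin{proof}
As $T=U_x[T,x]$, every preimage of $x$ is $T$-conjugate into $eU_x$. By connectedness $\gen{U_x,e}$ is toral, and replacing $A$ by $AU_x$ does not affect whether $\gen{A,e}$ is toral. Toral groups are abelian, and $|T^x:U_x|\le\ell$ because $x$ has exactly $\ell$ fixed points on $T/U_x$. This gives $Z_x$, and shows that $e^\ell\in Z_x$. So $E/Z_x\cong\FF_\ell^2$, and $E$ is not toral. Put $T''/T'=(T/T')^x$.

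(a) We may assume that $e\in S$. As $C_W(U_x)$ acts faithfully on $V_x$, it has $\gen x$ as a Sylow $\ell$-subgroup. So $C_\cF(Z_x)$ is saturated over $T\gen e$. A conjugate of $E$ in this system is not contained in $T$. It is therefore generated by $T'$ and a preimage of $x$, and so is $T$-conjugate to $E$. Hence $E$ is fully normalised and centric in $C_\cF(Z_x)$. By the extension axiom for $Z_x$, it is centric in $\cF$.

The normaliser of $E$ in $T\gen e$ is $T''\gen e$, and $T''$ induces on $E/Z_x$ the transvections fixing $T'/Z_x$. The kernel of $K$ on $E/Z_x$ is a normal $\ell$-subgroup, so it equals $\Inn(E)$. Now move $\gen{Z_x,e}$ into $T$, along with $E$. After a conjugation in $N$ we obtain an element of $K$ sending $e$ into $T'$. Thus $K$ does not fix the line $T'/Z_x$, and it induces at least $\SL_2(\ell)$.

(b) Choose $\alpha\in K$ acting by $r^{-1}$ on $T'/Z_x$ and by $r$ on $E/T'$. By (F2) it extends to an automorphism $\beta$ of $T''\gen e$. The group $\beta(T'')$ is toral and contains $T'$, so it lies in $T$ by the definition of $Z_x$. Hence $\beta(T'')=T''$. Taking commutators with $e$ shows that $\beta$ acts by $r^{-2}$ on $T''/T'$.

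Now $\beta|_{T''}$ is the restriction of an element of $C_W(Z_x)$. By the Frattini argument there is $h\in C_W(Z_x)$ normalising $\gen x$ and acting like $\beta$ on $T'/Z_x$ and $T''/T'$. Then $hxh^{-1}=x^r$, so $h\in H_x$. An element of $H_x$ centralising $x$ acts on $V_x\cong\QQ_\ell(\zeta)$ as a root of unity congruent to $1$ modulo $1-\zeta$, so it lies in $\gen x$. Thus $H_x\cong\AGL_1(\ell)$.

Let $\Lambda$ be the lattice of $T(\FF_\ell)$. The $x$-stable lattices in $V_x$ are the $(1-x)^j\Lambda$, and $h$ acts by $r^{j-1}$ on the $x$-fixed points of the corresponding torus. So $j\equiv0\pmod{\ell-1}$ for the torus $T/Z_x$, and its lattice is a scalar multiple of $\Lambda$.
\end{proof}

Both $Z_x$ and $H_x$ are canonically attached to $\gen x$, and $H_x$ centralises $V^x$.

\subsection{A criterion for torality}

\begin{prop}\label{prop:dec}
 Let $A\le T$, and let $y\in N$ be such that $\bar y$ has order $\ell$. Then $\gen{A,y}$ is toral if and only if there is a decomposition $\bar y=x_1\cdots x_m$ with $A\le Z_{x_i}$ for all $i$. In particular, every element of order $\ell$ in $W$ has a decomposition.
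\end{prop}

\begin{proof}
Assume that $\gen{A,y}$ is toral. We may enlarge $A$ so that it is maximal with this property. Then $A^\circ=(T^y)^\circ$. So the lattice of $T/A$ is free over $\ZZ_\ell[\zeta]$, of rank $m$ say, and $T^+/A:=(T/A)^y$ is elementary abelian of rank $m$. The group $T^+$ normalises $\gen{A,y}$. Let $\vhi$ move $\gen{A,y}$ into $T$, along with $T^+$. After a conjugation in $N$ we may assume that $\vhi$ is the identity on $A$.

By maximality of $A$ we have $\vhi(T^+)\cap T=A$. So the image $B$ of $\vhi(T^+)$ in $C_W(A)$ is elementary abelian of rank $m$. Now $C_W(A)$ acts faithfully on $[V,C_W(A)]=[V,y]$, which has dimension $m(\ell-1)$. Hence $B$ is generated by $m$ pairwise orthogonal roots $x_i$ whose supports span $[V,y]$. As $\vhi(T^+)$ is toral, $A\le Z_{x_i}$ for all $i$. Conjugating $B$ in $C_W(A)$, we may assume that $\gen{B,\bar y}$ is an $\ell$-group. By Lemma~\ref{lem:roots}, $\bar y$ then permutes the $V_{x_i}$. It has order $\ell$ and no non-zero fixed vector in their sum. So it stabilises each $V_{x_i}$ and acts there as a non-trivial power of $x_i$. This gives the required decomposition.

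For the converse we use induction on $m$, the case $m=1$ being Lemma~\ref{lem:rank1}. We may assume that all $x_i$ lie in $\bar S$ and that $A=\bigcap_iZ_{x_i}$. All preimages of $\bar y$ are $T$-conjugate modulo $(T^y)^\circ\le A$, so it suffices to treat one of them.

Use the notation of Lemma~\ref{lem:rank1} and its proof for $x=x_1$, and let $f\in S$ be a preimage of $x_2\cdots x_m$. Then $f$ centralises $T/Z_x$ and conjugates $e$ to another preimage of $x$. Multiplying $f$ by an element of $T$, we may assume that $f$ centralises $E/Z_x$. Put $P=E\gen f$. The commutator of $\alpha\in K$ with conjugation by $f$ is trivial on $Z_x$ and on $E/Z_x$, hence inner. So $\alpha$ extends to $P$ by (F2). These extensions define an action of $K/\Inn(E)$ on the abelian group $P/Z_x$, which is trivial on $P/E$.

The fixed points of the central element $-1\in\SL_2(\ell)$ form a complement to $E/Z_x$ on which $K$ acts trivially. This complement is centralised by $T''$, so it lies in $T\gen f/Z_x$. After multiplying $f$ by an element of $T'$, we may thus assume that $K$ fixes $fZ_x$. Choose $\alpha\in K$ with $\alpha(e)\in T$. Its extension centralises $A$ and maps $ef$ into $fT$. By induction $\gen{A,ef}$ is toral.
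\end{proof}

\begin{cor}\label{cor:strong}
 If $\cF$ is strongly connected, then $\ell$ is good for $\cF$.
\end{cor}

\begin{proof}
Let $y\in W$ have order $\ell$. Proposition~\ref{prop:dec} with $A=T^y$ gives a decomposition $y=x_1\cdots x_m$ whose factors centralise $T^y$. Let $O$ be the kernel of the action of $C_W(y)$ on $T^y$. It is trivial on $V^y$, and on the lattice of $[T,y]$ modulo $1-y$. So $O$ is a normal $\ell$-subgroup of $C_W(y)$, and it contains the $x_i$. If $x\in C_W(y)$ is a root with support in $[V,y]$, then $O\gen x$ is an $\ell$-group. By Lemma~\ref{lem:roots}, $x$ is a power of some $x_i$.
\end{proof}

For the rest of the paper $\ell$ is good for $\cF$. If $\bar y$ has order $\ell$, we write $J(y)$ for the set of factors in its decomposition and put $Z_y=\bigcap_{x\in J(y)}Z_x$. This group depends only on $\bar y$ and contains $(T^y)^\circ$. For $A\le T$ we have shown that
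\begin{equation}\label{eq:crit}
 \gen{A,y}\ \text{is toral}\iff A\le Z_y.
\end{equation}

\begin{lem}\label{lem:perp}
 Let $A\unlhd Y\le S$ with $A$ toral and $Y/A$ elementary abelian. For $a,b\in Y$ write $a\perp b$ if $\gen{A,a,b}$ is toral.
 \begin{enumerate}[\rm(a)]
  \item If $\gen{A,a}$ is toral, then $a^\perp=\{b\in Y\mid a\perp b\}$ is a subgroup.
  \item If $A\le D\le Y$ and $a\perp b$ for all $a,b\in D$, then $D$ is toral.
 \end{enumerate}
\end{lem}

\begin{proof}
Subgroups between $A$ and $Y$ are normal in $Y$, so $Y$ can be moved along with them. For (a), let $b,b'\in a^\perp$ and move $\gen{A,a,b}$ into $T$. Then $bb'$ and $b'$ have the same image in $W$, so $a\perp bb'$ by \eqref{eq:crit}. For (b), move a maximal toral subgroup $D_1\ge A$ of $D$ into $T$. Any $y\in D\setminus D_1$ would lie outside $T$ and satisfy $D_1\le Z_y$. Then $\gen{D_1,y}$ would be toral, a contradiction.
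\end{proof}

\begin{lem}\label{lem:Tnormal}
 Let $A\le T$ be contained in no $Z_x$, and let $A\unlhd P\le S$. Then every element of $\Aut_\cF(P)$ stabilising $A$ is induced by an element of $N$.
\end{lem}

\begin{proof}
We may assume that $A$ is fully normalised. Suppose that a morphism of $N_\cF(A)$ sends an element of $T$ outside $T$. A suitable power $y$ of its image has $\bar y$ of order $\ell$, and $\gen{A,y}$ is toral. This contradicts \eqref{eq:crit}. So $T$ is strongly closed in $N_\cF(A)$.

Let $P_1$ be centric radical in $N_\cF(A)$. Then $N_T(P_1)$ acts trivially on $T\cap P_1$ and on $P_1/(T\cap P_1)$, so it lies in $P_1$. By (F4), $T\le P_1$. The claim now follows from (F3).
\end{proof}

\section{Centralisers of tori in the Weyl group}\label{sec:weyl}

Let $\cU$ be the set of subtori $U\le T$ such that a Sylow $\ell$-subgroup of $C_W(U)$ has fixed space $V_U$. In this section we fix $U\in\cU$, which we may take to be fully centralised, and put $L=C_W(U)$ and $R=C_{\bar S}(U)$. If $y\in L$ has order $\ell$, then $H_x\le L$ for all $x\in J(y)$.

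By a \emph{component} of $L$ we mean an irreducible factor of the subgroup generated by the pseudo-reflections in $L$. It is \emph{large} if its order is divisible by $\ell$ and its rank is at least $\ell^2-1$.

\subsection{Producing reflections}

\begin{lem}\label{lem:grid}
 Let $y\in L$ have order $\ell$ and permute pairwise orthogonal roots $x_1,\ldots,x_\ell\in L$ cyclically. Then these roots lie in one large component of $L$.
\end{lem}

\begin{proof}
The element $d=x_1\cdots x_\ell$ commutes with $y$, so it permutes $J(y)$. If $d$ fixes $x'\in J(y)$, then $x'$ permutes the $x_j$. It does so trivially, since otherwise $\dim V_{x'}\ge(\ell-1)^2$. Moreover $\gen{x'}\ne\gen{x_j}$, as $y$ centralises $x'$. So $x'$ is orthogonal to all $x_j$. Since $[[V,y],d]=[[V,d],y]$ has dimension $(\ell-1)^2$, it follows that $d$ has exactly one non-trivial orbit $x_1',\ldots,x_\ell'$ on $J(y)$. The product $d'=x_1'\cdots x_\ell'$ commutes with $d$ and permutes the $x_j$ as $y$ does. The situation is now symmetric in $d$ and $d'$.

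Choose $h_j\in H_{x_j}$, permuted by $d'$, with $h_jx_jh_j^{-1}=x_j^r$. Put $h=h_1\cdots h_\ell$, and define $h'$ likewise. Then $h$ centralises $d'$ and conjugates $d$ to $d^r$. So it permutes the $x_k'$ and fixes one of them, say $x'$. On $V_{x'}$ it acts as a root of unity of $\ell'$-order in $\QQ_\ell(\zeta)$, hence as a scalar. Averaging over $\gen d$ embeds $V_{x'}$, $h$-equivariantly, into $V^d$, where $h$ is trivial. So $h$ centralises $V_{x'}$, and $V_{x'}\cap[V,d]=0$. In the same way $h'$ centralises $V_x$ for some $x=x_j$.

Let $p,p'$ be the projections onto $V_x,V_{x'}$ with kernels $V^x,V^{x'}$. They commute with $h$ and $h'$. The fixed space of $h$ on $V_x$ is a line $\QQ_\ell v$. Let $\epsilon$ be the $h$-invariant linear form on $V_x$ with $\epsilon(v)=1$, and define $v',\epsilon'$ from $h'$ and $V_{x'}$. By equivariance there are scalars $c,c'$ with
$$p|_{V_{x'}}=c\,\epsilon'(\cdot)\,v,\qquad p'|_{V_x}=c'\epsilon(\cdot)\,v'.$$
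Thus $\tr(pp')=cc'$. The group $\gen{d,d'}$ is transitive on the $\ell^2$ pairs $(x_j,x_k')$, and the sum of the corresponding traces is $\dim[[V,d],d']=(\ell-1)^2$. So $cc'=(\ell-1)^2/\ell^2$. Rescaling $v'$, we may assume that $c=c'=(\ell-1)/\ell$.

These data determine the action of $H_x$ and $H_{x'}$ on $V_x\oplus V_{x'}=[V,\gen{H_x,H_{x'}}]$. The same data arise from two copies of $\AGL_1(\ell)$ acting on two $\ell$-sets with one common point, on the deleted permutation module of their union. These two copies generate a primitive group. It contains a $3$-cycle, namely a commutator of two $\ell$-cycles, and it contains an odd permutation. So $\gen{H_x,H_{x'}}\cong\fS_{2\ell-1}$ is generated by reflections, and $x,x'$ lie in one component.

By transitivity, all $x_j$ and $x_k'$ lie in one component. Its rank is at least $\dim([V,d]+[V,d'])=\ell^2-1$.
\end{proof}

\begin{prop}\label{prop:struct}
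 There is a subgroup $H=H_1\times\cdots\times H_s$ of $L$ containing $R$, with $[V,L]=\bigoplus_i[V,H_i]$, such that $[V,H_i]$ is the deleted permutation module for an action of $H_i$ on a set $\Om_i$ of size $n_i=\ell^{k_i}$. For each $i$, either
 \begin{enumerate}[\rm(1)]
  \item $k_i=1$ and $H_i=H_x$ for a root $x$; or
  \item $k_i\ge2$ and $H_i=\fS(\Om_i)$.
 \end{enumerate}
 The factors of type {\rm(2)} are exactly the large components of $L$.
\end{prop}

\begin{proof}
We use the classification of reflection groups \cite{LT09}. A large component $K$ has rank at least $8$. It is not $W(\mathsf E_8)$. Indeed, that would force $\ell=3$, and $W(\mathsf E_8)$ has an element of order $3$ without fixed vectors whose centraliser is $G_{32}$, generated by non-commuting roots. So $K$ is $\fS_n$, or $G(m,m',n)$ with $1<m\mid\ell-1$. Its normaliser in $\GL([V,K])$ is generated by the scalars and $\fS_n$, respectively $G(m,1,n)$, see \cite{MM10}. Hence an $\ell$-element normalising $K$ acts on $[V,K]$ as an element of $K$. Note that $R\cap K$ is a Sylow subgroup of $K$ and contains roots.

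Let $B$ be generated by the roots in $R$. Then $R$ acts faithfully on $[V,B]$. For otherwise the factors of an element of order $\ell$ in the kernel would be orthogonal to all roots of $R$, and some $\ell$-subgroup of $L$ would contain more roots than $R$.

Call \emph{pieces} the groups $R\cap K$, for $K$ a large component, and the groups $\gen x$, for $x\in R$ a root lying in no large component. Attach to them the spaces $[V,K]$ and $V_x$ respectively. Such a root $x$ centralises the roots in $R\cap K$, so it normalises $K$; as $x\notin K$, we get $V_x\le V^K$. Thus each piece centralises the spaces of the others. The product $R_0$ of the pieces is direct, contains $B$, and is normal in $R$.

Suppose that $g\in R\setminus R_0$ satisfies $g^\ell\in R_0$. Then $g$ permutes the pieces in orbits of length $1$ or $\ell$. On the space of a fixed piece it acts as an element of that piece. Multiplying $g$ by an element of $R_0$, we may assume that $g$ is trivial on the spaces of the fixed pieces and that $g^\ell$ is trivial on the other spaces. By faithfulness $g$ has order $\ell$. By Lemma~\ref{lem:grid} it fixes every piece, so $g=1$, a contradiction. Hence $R=R_0$.

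Finally, $V^R=V_U$ implies that the spaces of the pieces span $[V,L]$, and that $R\cap K$ has no fixed vector on $[V,K]$. This forces $K=\fS_n$ with $n$ a power of $\ell$. We take for the $H_i$ the large components and the groups $H_x$ of the remaining pieces.
\end{proof}

\subsection{The action on the torus}
Let $N_H$ be the preimage of $H$ in $N$. The roots in $H_i$ are its $\ell$-cycles. Let $Z_i$ be the intersection of the $Z_x$ over these roots, and put $Z=\bigcap_iZ_i$. Then $Z$ is central in $N_H$ and $Z^\circ=U$.

\begin{lem}\label{lem:torus}
 We have $N_H/Z\cong\prod_i\,T(\Om_i)\rtimes H_i$. If $y\in N_H$ and $\bar y=(y_i)$ has order $\ell$, then $Z_y/Z$ consists of the $(t_i)\in\prod_iT(\Om_i)$ such that each $t_i$ is constant on every cycle of $y_i$.
\end{lem}

\begin{proof}
We first show that $T/Z_i\cong T(\Om_i)$, with $Z_x/Z_i$ consisting of the functions constant on the cycle $x$. For $k_i=1$ this is Lemma~\ref{lem:rank1}(b). Let $k_i\ge2$. Up to scaling, every $H_i$-stable lattice in $[V,H_i]$ lies between the root lattice and the weight lattice \cite{Cr76}.

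Let $x=(1,\ldots,\ell)$. The lattice of $[T,x]$ is then the root lattice of type $\mathsf A_{\ell-1}$. So $[T,x]^x$ is generated by the class of $\frac1\ell(e_1+\cdots+e_\ell)-e_1$. This is also the class of $\frac1\ell(e_1+\cdots+e_\ell)-e_{\ell+1}\in V^x$. Hence $T^x=U_x=Z_x$, and $Z_i=T^{H_i}$. As $\Hom(H_i,Z_i)=0$, the group $H_i$ has no non-trivial fixed point on $T/Z_i$. So $T/Z_i$ belongs to the weight lattice, as claimed.

Since $[T,H_i]\le Z_j$ for $j\ne i$, we obtain $T/Z\cong\prod_iT(\Om_i)$ and the description of $Z_y$.

It remains to split the extension. We have $T(\Om_i)^{H_i}=0$, and no $H_j$ has a quotient of order $\ell$. By the Lyndon--Hochschild--Serre spectral sequence, $H^2(H,T(\Om_i))$ therefore embeds into $H^2(H_i,T(\Om_i))$. If $k_i=1$, the extension class vanishes on the Sylow subgroup $\gen x$ by Lemma~\ref{lem:rank1}(a). If $n=n_i\ge9$, Shapiro's lemma gives an exact sequence
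$$H^2(\fS_{n-1},\Zi)\to H^2(\fS_n,T(\Om_i))\to H^3(\fS_n,\Zi)\to H^3(\fS_{n-1},\Zi).$$
The first term is zero, and the last map is injective by homological stability \cite{Nak60}. So $H^2(H_i,T(\Om_i))=0$.
\end{proof}

Put $M=N_W(H)\le N_W(U)$. Let $H_+$ be the product of the large components and $B_-=O_\ell(H)$ the group generated by the roots in the other factors. As $H_+\unlhd N_W(U)$ and each $H_x$ is canonical, $M$ is the normaliser of $B_-$ in $N_W(U)$.

\begin{lem}\label{lem:elliptic}
 The $\ell$-elements $u\in W$ with $C_T(u)^\circ=U$ form one $L$-conjugacy class, and $|\IBr(C_W(u))|=|\IBr(M/H)|$.
\end{lem}

\begin{proof}
Such an element is $L$-conjugate into $R\le H$. An $\ell$-element $u=(u_i)\in H$ has fixed space $V_U$ if and only if each $u_i$ is an $n_i$-cycle. These elements form one $H$-class.

The group $C_W(u)$ normalises $U$ and $H_+$. So it centralises the component of $u$ in $B_-$, which is the unique element of $L$ that agrees with $u$ on $V^{H_+}$ and is trivial on $[V,H_+]$. By uniqueness of decompositions it normalises $B_-$, and $C_W(u)\le M$. The Frattini argument gives $M=HC_W(u)$. As $C_H(u)=\prod_i\gen{u_i}$ is an $\ell$-group, the claim follows.
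\end{proof}

\section{Basic subgroups}\label{sec:basic}

\subsection{Construction and automorphisms}
Keep the notation of \S\ref{sec:weyl} and put $n=\prod_in_i$. Identify $\Om_i$ with $\FF_\ell^{k_i}$ in such a way that $\AGL(\Om_i)\le H_i$ and the translation group $C_i$ lies in $R$. Then $D_i:=T(\Om_i)^{C_i}$ consists of the classes of the linear functions, and is dual to $C_i$. This duality defines a symplectic form $\om_i$ on $E_i=D_i\oplus C_i$. Put
$$C=\bigoplus_iC_i,\qquad D=\bigoplus_iD_i,\qquad E=\bigoplus_iE_i\le N_H/Z.$$
The \emph{basic subgroup} $Q=Q_U\le S$ is the preimage of $E$. It satisfies $Q^\circ=U\le Z(Q)$.

The normaliser of $E_i$ in $T(\Om_i)\rtimes H_i$ is generated by $\AGL(\Om_i)$ and the classes of the functions of degree at most~$2$. It acts on $E_i$ with kernel $E_i$, and induces the stabiliser $P_i=O_i\rtimes\GL(\Om_i)$ of $D_i$ in $\Sp(E_i)$. The unipotent radical $O_i$ is generated by the maps
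\begin{equation}\label{eq:siegel}
 e\mapsto e+\om_i(e,d)\,d'+\om_i(e,d')\,d\qquad(d,d'\in D_i).
\end{equation}

We use the relation $\perp$ of Lemma~\ref{lem:perp}, with $A=Z$, as a relation on $E$. A subspace of $E$ is toral if its preimage is. By \eqref{eq:crit} and Lemma~\ref{lem:torus}, for $d\in D$ and $e\in E$ we have
\begin{equation}\label{eq:perp}
 d\perp e\iff\om_i(d_i,e_i)=0\ \text{for all}\ i.
\end{equation}
In particular, no non-zero element of $E$ is orthogonal to all of $E$. By the same two results, $Z=\{a\in Q\mid\gen{a,b}\text{ is toral for all }b\in Q\}$. So $\Aut_\cF(Q)$ acts on $E$ and preserves $\perp$.

\begin{lem}\label{lem:recog}
 Let $Z\le Y\le N_H$ with $Y/Z$ elementary abelian and $|Y\cap T:Z|=n$. If $\bar Y$ is a direct product of regular subgroups of the $H_i$, then $Y$ is $N_H$-conjugate to $Q$.
\end{lem}

\begin{proof}
After a conjugation we have $\bar Y=C$, and then $(Y\cap T)/Z=D$. A complement to $D$ in $Y/Z$ is given by a $1$-cocycle $C\to T/Z$. So it suffices to show that $\Hom(C,D_i)\to H^1(C,T(\Om_i))$ is surjective for each $i$.

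Let $C'=\bigoplus_{j\ne i}C_j$. By Shapiro's lemma, the connecting map identifies $H^1(C,T(\Om_i))$ with the kernel of the restriction $H^2(C,\Zi)\to H^2(C',\Zi)$. This is the group of alternating forms on $C$ that vanish on $C'\times C'$. Up to sign, $f\in\Hom(C,D_i)$ is sent to the form $(c,c')\mapsto f(c)(c_i')-f(c')(c_i)$. Every form in the kernel has this shape.
\end{proof}

\begin{lem}\label{lem:trans}
 The subgroup $Q$ is centric. If $D'\le E$ is toral of order $n$, then some element of $\Aut_\cF(Q)$ centralising $Z$ maps $D'$ to $D$.
\end{lem}

\begin{proof}
Let $\vhi$ move the preimage of $D'$ into $T$, along with $Q$. As $R$ is a Sylow subgroup of $C_W(Z)$, we may assume that $\vhi$ is the identity on $Z$ and that $Y=\vhi(Q)\le N_H$.

Let $t=(t_i)\in(Y\cap T)/Z$. For $y\in\bar Y$, the function $t_i\circ y-t_i$ is a constant $\lambda_i(t)(y)$. This defines a homomorphism $\lambda_i(t)\colon\bar Y\to\Zi$, trivial on the stabiliser of a point of $\Om_i$. If all $\lambda_i(t)$ vanish, then $t$ is orthogonal to all of $Y$ by Lemma~\ref{lem:torus}, so $t=0$. Hence $|Y\cap T:Z|$ is at most the product of the lengths of one $\bar Y$-orbit on each $\Om_i$. As it is at least $n$, it equals $n$, and $\bar Y$ is transitive on each $\Om_i$. Since $\bar Y$ is abelian of order $n$, it is the direct product of its projections, which are regular. Lemma~\ref{lem:recog} now gives the second claim.

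Let $Q'$ be any $\cF$-conjugate of $Q$. Apply the above to the image of $D$ in $Q'$, moving $C_S(Q')$ along. This maps $Q'$ to $Q$ and $C_S(Q')$ into $C_{N_H}(Q)$. The latter lies in $Q$, so $Q$ is centric.
\end{proof}

\begin{prop}\label{prop:aut}
 The group $X=\Out_\cF(Q)$ has a normal subgroup $G\cong\prod_i\Sp(E_i)$ with $X/G\cong M/H$. It is contained in $C_X(U)$ with index prime to $\ell$, and its Steinberg character extends to $X$.
\end{prop}

\begin{proof}
Let $\rho\colon\Aut_\cF(Q)\to\GL(E)\times\Aut(U)$ be the natural map, and put $G=\prod_i\Sp(E_i)\times1$.

\emph{Step 1: The stabiliser of $D$.}
Let $W_1$ be the group of elements of $W$ that centralise $Z$ and $D$. Then $C\le W_1\le L$ and $W_1\cap H_+=C\cap H_+$. As $|L:H_+|_\ell=|B_-|$, the group $C$ is a Sylow subgroup of $W_1$. So a root $x$ with $Q\cap T\le Z_x$ would be $W_1$-conjugate into $C$, which contradicts Lemma~\ref{lem:torus}. By Lemma~\ref{lem:Tnormal}, the stabiliser of $D$ in $\Aut_\cF(Q)$ is therefore induced by $N_N(Q)$.

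An element of $N_N(Q)$ normalises $U$ and $C$, hence also $B_-=C_C([V,H_+])$. So its image lies in $M$. By Lemma~\ref{lem:recog}, the map $N_N(Q)\to M/H$ is surjective. Its kernel is $N_{N_H}(Q)$.

Suppose that $g\in N_N(Q)$ induces an element of $G$. Then $g$ centralises $U$ and normalises each $H_i$. The group $H_i$ is absolutely irreducible on $[V,H_i]$ and has no outer automorphisms. So $g$ acts there as an element of $H_i$ times a root of unity $\mu_i\in\QQ_\ell$. It multiplies the pairing between $D_i$ and $C_i$ by $\mu_i$, so $\mu_i=1$ and $g\in N_H$. In particular $\ker\rho=\Inn(Q)$, and we regard $X$ as a subgroup of $\GL(E)\times\Aut(U)$.

\emph{Step 2: $G\le X$.}
Let $\Gamma\le\GL(E)$ be induced by the elements of $\Aut_\cF(Q)$ centralising $Z$. It contains $\prod_iP_i$. Call $e\in E$ \emph{thin} if $e^\perp$ is a hyperplane. This property is $\Gamma$-invariant. By \eqref{eq:perp}, the thin elements of $D$ are the non-zero elements of the $D_i$.

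Fix $0\ne c\in C_i$, and choose $d^*\in D_i$ with $\om_i(d^*,c)\ne0$. We claim that $c$ is thin. Put $D_0=D\cap c^\perp$, a hyperplane of $D$. Then $D'=D_0+\FF_\ell c$ is toral, so $\gamma(D')=D$ for some $\gamma\in\Gamma$ by Lemma~\ref{lem:trans}. The element $\gamma(d^*)$ satisfies $D\cap\gamma(d^*)^\perp=\gamma(D_0)$. By \eqref{eq:perp}, there is an index $k$ such that $D_j\le\gamma(D_0)$ for all $j\ne k$. Thus the thin elements of $D'\setminus D_0$ are those mapped into $D_k$ by $\gamma$. One of them has the form $c'=c+d_0$ with $d_0\in D_0$.

Suppose that $d_0$ has a non-zero component $d\in D_j$ with $j\ne i$. Applying $-1\in P_j$ shows that $c'-2d$ is thin, so $\gamma(d)\in D_k$. Take the map \eqref{eq:siegel} for the pair $\gamma(c'),\gamma(d)$ and conjugate it by $\gamma^{-1}$. As $d^*\perp d$ and $d^*\not\perp c'$, the resulting element of $\Gamma$ sends $d^*$ to $d^*+ad$ with $a\ne0$. But $d^*$ is thin and $d^*+ad$ is not. Hence $d_0\in D_i$. Then $c$ is $O_i$-conjugate to $c'$, and so is thin.

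Thus $\gamma(c)\in D_k$. Conjugating a transvection in $O_k$, we find a transvection $\tau\in\Gamma$ with centre $\FF_\ell c$ and axis $c^\perp$. Extend $c$ to a basis of $C$ contained in $\bigcup_jC_j$. Changing the sign of another basis vector $c''$ and of its dual vector is an element of $\prod_jP_j$. It fixes $c$ and the vector dual to $c$, which lies outside $c^\perp$. So it fixes the linear form defining $c^\perp$, and $c''\in c^\perp$. Therefore $c^\perp$ is the kernel of $\om_i(c,\cdot)$, and $\tau\in\Sp(E_i)\setminus P_i$. As $P_i$ is a maximal subgroup, $\Sp(E_i)\le\Gamma$.

\emph{Step 3: Conclusion.}
Every element of $E$ is $G$-conjugate into $D$, so \eqref{eq:perp} holds for all $d\in E$. The thin elements are thus the non-zero elements of the $E_i$. Hence $X$ permutes the $E_i$, preserving the forms up to scalars, and $G\unlhd X$. The maximal toral subspaces are the sums of Lagrangian subspaces of the $E_i$, and $G$ is transitive on them. With Step~1 this gives
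$$X/G\cong N_N(Q)/N_{N_H}(Q)\cong M/H.$$
Here $C_X(U)/G$ corresponds to $(M\cap L)/H$, which has order prime to $\ell$.

Finally, $X$ maps to a direct product of wreath products of groups $\CSp(E_i)$ with symmetric groups, and this map is injective on $G$. The Steinberg character extends from $\Sp(E_i)$ to $\CSp(E_i)$, hence to these wreath products, and so to $X$.
\end{proof}

\subsection{Centric radical subgroups}
By Lemma~\ref{lem:recog} and Sylow's theorem, the $\cF$-class of $Q_U$ depends only on the $W$-class of $U\in\cU$. Conversely it determines that class, as $Q_U^\circ=U$.

\begin{prop}\label{prop:class}
 Let $P\le S$ be centric and radical, and put $U=P^\circ$. Then $U\in\cU$, and $C_P(U)$ is $\cF$-conjugate to $Q_U$.
\end{prop}

\begin{proof}
Put $Q'=C_P(U)$. We keep the names $Q'$ and $U$ when passing to $\cF$-conjugates.

\emph{Step 1: If $g\in N_S(Q')$ centralises $U$ and induces an element of $O_\ell(\Aut_\cF(Q'))$, then $g\in Q'$. This holds for every conjugate of $Q'$.}
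By (F1) we may assume that $Q'=C_P(U)$ is fully normalised. The elements $g$ in question form a group $Q^*$ normalised by $P$. Let $g\in N_{Q^*}(P)$. Then $[g,P]\le Q'$. The elements of $\Aut_\cF(P)$ that are trivial on $P/Q'$ and restrict into $O_\ell(\Aut_\cF(Q'))$ form a normal $\ell$-subgroup. As $P$ is centric and radical, $g\in P$. By (F4) we get $Q^*\le P$, so $Q^*=Q'$.

\emph{Step 2: A non-degenerate section.}
Let $A\ge U$ be a maximal $\Aut_\cF(Q')$-invariant toral subgroup of $Q'$. Let $Y/A$ consist of those $aA\in Z(Q'/A)$ of order dividing $\ell$ for which $\gen{A,a}$ is toral. By Lemma~\ref{lem:perp}(a), $Y$ is a subgroup, and it is $\Aut_\cF(Q')$-invariant. By the same lemma, the elements of $Y$ orthogonal to all of $Y$ form an invariant toral subgroup. This subgroup is therefore $A$.

Let $D'\ge A$ be any maximal toral subgroup of $Y$. It is normal in $Q'$, so we may move it into $T$ along with $Q'$. Then $Y\cap T=D'$. We may also assume that $U$ is fully centralised, so that $\bar Q'\le R:=C_{\bar S}(U)$. By Step~1 and (F4), $(T/A)^{Q'}\le Q'/A$. Hence
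\begin{equation}\label{eq:fix}
 \text{every element of order $\ell$ of $(T/A)^{Q'}$ lies in $Y/A$.}
\end{equation}
Note also that $A\le Z_y$ for all $y\in Y\setminus T$.

Suppose that $U'=(T^Y)^\circ$ is larger than $U$. Then $Q'$ fixes an element $aA$ of order $\ell$ in the torus $U'A/A$, and $a\in Y$ by \eqref{eq:fix}. Since $U'A\le Z_y$ for all $y\in Y\setminus T$, the element $a$ is orthogonal to all of $Y$. This is a contradiction. So $V^Y=V_U$, and in particular $U\in\cU$.

\emph{Step 3: Identification.}
We can now use the notation of \S\ref{sec:weyl}. The group $\bar Y\le H$ has no fixed vector on $[V,H_i]$. So it is transitive on $\Om_i$, and its projection to $H_i$ is regular. By Lemma~\ref{lem:torus}, the image of $A$ in $T(\Om_i)$ consists of functions that are constant on all cycles of all elements of $\bar Y$. Thus $A\le Z$. By \eqref{eq:fix}, an element of order $\ell$ in $Z/A$ would lie in $Y/A$, and it would be orthogonal to all of $Y$. So $A=Z$.

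After a conjugation in $N_H$, the projections of $\bar Y$ are the $C_i$. As $\bar Q'$ centralises $\bar Y$, we have $\bar Y\le\bar Q'\le C$. So $(T/Z)^{Q'}=(T/Z)^Y=D$. Now $Q'\cap T$ centralises $Y/Z$, and with \eqref{eq:fix} we obtain
$$D'/Z=(Q'\cap T)/Z=D.$$
Since $D'$ was arbitrary, every maximal toral subspace of $Y/Z$ has order $n$.

Let $y\in Y$ have image $(c_i)\in C$, and put $I=\{i\mid c_i\ne0\}$. By Lemma~\ref{lem:torus}, $D\cap y^\perp$ is the direct sum of the annihilators of the $c_i$ in the $D_i$. It has codimension $|I|$ in $D$, and together with $y$ it spans a toral subspace. Let $D''$ be a maximal toral subspace containing the latter. Then $D''\cap D=D\cap y^\perp$, so the image of $D''$ in $C$ has dimension $|I|$. This image is orthogonal to $D\cap y^\perp$, so it lies in $\bigoplus_{i\in I}\FF_\ell c_i$, and hence equals it. Thus $\bar Y$ contains all $c_i$.

It follows that $\bar Y=C$ and $Q'=Y$. By Lemma~\ref{lem:recog}, $Q'$ is conjugate to $Q_U$.
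\end{proof}

\section{A Jordan decomposition for weights}\label{sec:count}

We can now count the weights, one torus at a time.

\begin{proof}[Proof of Theorem~\ref{thm:jordan}]
If $u\in W$ is an $\ell$-element, then $C_T(u)^\circ\in\cU$. By Lemma~\ref{lem:elliptic}, the map $u\mapsto C_T(u)^\circ$ induces a bijection from the classes of $\ell$-elements of $W$ to the $W$-classes in $\cU$. If $(P,\chi)$ is a weight, then $P$ is radical, so $P^\circ\in\cU$ by Proposition~\ref{prop:class}. This proves the first assertion.

Fix $u$ and put $U=C_T(u)^\circ$. Let $Q$ be a fully normalised conjugate of $Q_U$, and let $G\unlhd X=\Out_\cF(Q)$ be as in Proposition~\ref{prop:aut}. By Proposition~\ref{prop:class} and (F1), every weight attached to the class of $u$ is conjugate to one with
$$Q\le P\le N_S(Q)\qquad\text{and}\qquad C_P(Q^\circ)=Q.$$
Conversely, any such $P$ is centric, has $P^\circ=Q^\circ$, and contains $Q$ as a characteristic subgroup.

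Now $Q$ is centric, so $P/Q\cong\Out_P(Q)$, and $\Out_S(Q)$ is a Sylow subgroup of $X$. The condition $C_P(Q^\circ)=Q$ says that $\Out_P(Q)$ meets $C_X(Q^\circ)$ trivially. By Proposition~\ref{prop:aut} this is equivalent to $\Out_P(Q)\cap G=1$. By the extension axiom, $P\mapsto\Out_P(Q)$ induces a bijection from the $\cF$-classes of these subgroups $P$ to the $X$-classes of $\ell$-subgroups meeting $G$ trivially. By (F2),
$$\Out_\cF(P)\cong N_X(\Out_P(Q))/\Out_P(Q).$$
So the classes of weights of $\cF$ attached to $u$ correspond to the classes of weights of $X$ whose subgroup meets $G$ trivially.

The Steinberg character is the only irreducible character of $G$ of $\ell$-defect zero, and it extends to $X$. By Lemma~\ref{lem:cliff}, Proposition~\ref{prop:aut} and Lemma~\ref{lem:elliptic}, the number of these classes is
$$|\IBr(X/G)|=|\IBr(M/H)|=|\IBr(C_W(u))|.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
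By Lemma~\ref{lem:good}(b) and Corollary~\ref{cor:strong}, the prime $\ell$ is good for $\cF$. The conjugacy classes of $W$ whose $\ell$-part is conjugate to $u$ correspond to the $\ell$-regular classes of $C_W(u)$. Summing over the classes of $\ell$-elements $u\in W$, Theorem~\ref{thm:jordan} gives
$$\bw(\cF)=\sum_u|\IBr(C_W(u))|=|\Irr(W)|.\qedhere$$
\end{proof}

\end{document}
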